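\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{numit}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}%
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numit}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheoremstyle{numrm}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}%
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numrm}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\Vb{\mathbb{V}}
\def\eps{\varepsilon}
\def\Neh{\mathcal{N}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Natural constraints without second derivatives and an application to
Schr\"odinger systems on dumbbell domains\footnote{2020 \emph{AMS Subject
Classification.} Primary 58E05, 35A15; secondary 35J50.}}
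\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $J$ be a $C^1$ functional on a Banach space, and let $\Neh$ be the set of points $x$ at
which $J'(x)$ vanishes on a given subspace $V_x$. Noris and Verzini proved that $\Neh$ is a
natural constraint under uniform conditions on $J''$. We replace these by a homological
condition on one fibre, which allows degenerate, non-isolated critical points of saddle type
and needs no continuous selection of them. Sets of constrained minimizers then contain free
critical points, and under a transversality bound constrained Palais-Smale sequences are free.
As an application, we give lower bounds, in any dimension, for the number of solutions of
Schr\"odinger systems on dumbbell domains. For $k$ cubic equations with a common coupling
constant and $n$ chambers, we obtain $(2^n-1)^k$ positive solutions in the optimal range of
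the coupling.
\end{abstract}

\section{Introduction}

Let $X$ be a Banach space, $A\subset X$ an open set and $J\in C^1(A,\R)$. Given closed
subspaces $V_x\subset X$, $x\in A$, all the critical points of $J$ lie in
\[
\Neh=\{x\in A:\ J'(x)[v]=0\text{ for every }v\in V_x\}.
\]
The set $\Neh$ is called a \emph{natural constraint} if, conversely, the critical points of
$J|_\Neh$ are free critical points. Saddle points of $J$ can then be sought by minimization.

The idea goes back to the natural isoperimetric conditions of Birkhoff and Hestenes \cite{BH}.
Two classical instances are the constraint of Berger and Schechter \cite{BS}, where $V_x$ is
constant, and the Nehari manifold \cite{Ne}, where $V_x=\spann\{x\}$. Noris and Verzini
\cite[Theorem 1.1]{NV} placed both in one framework. They take $X$ Hilbert, $J\in C^2$ and
$V=V^+\oplus V^-$, with $V^\pm$ trivial $C^1$-bundles, and assume that at every $x\in\Neh$
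\begin{itemize}
\item[(inv)] the derivative at $x$ of any $C^1$-section of $V$ maps $V_x$ into itself;
\item[(coe)] $\pm J''(x)[v,v]\geq\delta\|v\|^2$ for $v\in V_x^\pm$, with a fixed $\delta>0$.
\end{itemize}
If $J'$, $J''$ and the derivatives of the trivializations are bounded on $\Neh$, they conclude
that $\Neh$ is natural and that constrained Palais-Smale sequences are free. Definiteness of
$J''$ along the fibres is also the basis of the recent paper \cite{CLXY}.

A second group of results does without $J''$, but asks more of the fibres. In the method of
Szulkin and Weth \cite{SW} each fibre carries a unique critical point, which is a global
maximum; see \cite{PSS} for a version on cones and \cite{LRS} for fibres with two extrema.
De Paiva, Kryszewski and Szulkin \cite{PKS} treat an equation for which the maximum may be
attained on a segment. Amann's reduction \cite{Am} deals with convex-concave fibres. Zhou's
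min-orthogonal principle \cite{Zh} admits fibrewise critical points of any type, provided that
they can be selected at least continuously. Some restriction is unavoidable: if
$J(y,z)=z^3+y+y^2z$ and $V_x=\{0\}\times\R$, then $\Neh=\{0\}$ although $J'(0)\neq0$.

The purpose of this paper is to show that a topological restriction is enough. Let $f$ be a
$C^1$ function on an open subset of a Banach space $Z$. We call a nonempty compact set $K$
\emph{essential} for $f$, at level $c$, if it has an open neighbourhood $U$ such that
\begin{itemize}
\item[(E1)] $K=\{z\in U:\ f(z)=c,\ f'(z)=0\}$;
\item[(E2)] the map $H_*(U\cap\{f\leq c\},U\cap\{f<c\})\to H_*(U,U\cap\{f<c\})$ induced by
inclusion is not zero.
\end{itemize}
Condition (E2) is modelled on the nontriviality of the critical groups of Morse theory
\cite{Ch}. It holds in degree $0$ for a set of local minima, and in degree $1$ for the monkey
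saddle $\operatorname{Re}z^3$.

A \emph{fibred chart} is a $C^1$-diffeomorphism $\Phi$ from an open subset of a product
$Y\times Z$ of Banach spaces onto an open subset of $A$ such that, with $E:=J\circ\Phi$,
\[
\Phi(y,z)\in\Neh\iff\partial_zE(y,z)=0,
\]
and $\partial_z\Phi(y,z)Z=V_{\Phi(y,z)}$ at these points. Such charts exist when $V$ is tangent
to a foliation, and also under the assumptions of \cite{NV}. Since $\Neh$ need not be a
manifold, for $x\in\Neh$ we set
\[
|\nabla_\Neh J|(x)=\limsup_{\Neh\ni x'\to x}\frac{(J(x)-J(x'))^+}{\|x'-x\|},\qquad
\Lambda(x)=\limsup_{\Neh\ni x'\to x}\frac{\|x'-x\|}{\dist(x'-x,V_x)},
\]
both being $0$ at isolated points. On a manifold the first quantity is the norm of the
constrained differential, and the second measures the transversality of $\Neh$ and $V_x$.
We can now state the main theorem.

\begin{teo}\label{teo:main}
Let $\Phi$ be a fibred chart, $f=E(0,\cdot)$, and let $K\subset Z$ be a compact set of critical
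points of $f$ at level $c$. Assume one of the following:
\begin{itemize}
\item[(ess)] $K$ is essential for $f$ or for $-f$, and in some neighbourhood of $\{0\}\times K$
every sequence $(y_m,z_m)$ such that $y_m$ converges and $\partial_zE(y_m,z_m)\to0$ has a
convergent subsequence;
\item[(sad)] $K=\{0\}$, $Z=Z^+\times Z^-$ is reflexive, $E$ is convex in $z^+$ and concave in
$z^-$ near the origin, and $\inf_{\|z^+\|=r}f(z^+,0)>c>\sup_{\|z^-\|=r}f(0,z^-)$ for all small
$r>0$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] if $0<\gamma<\min_{z\in K}\|\partial_yE(0,z)\|$ and $r>0$, for every small $t>0$
there is a point $\Phi(y,z)\in\Neh$ with
\[
\|y\|\leq t,\qquad\dist(z,K)\leq r,\qquad E(y,z)\leq c-\gamma t;
\]
\item[(b)] if $J\geq c$ on $\Neh$ near $\Phi(\{0\}\times K)$, this set contains a free critical
point of $J$;
\item[(c)] if $\Phi(\{0\}\times K)=\{x\}$ and $\Lambda(x)<\infty$, then
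$\|J'(x)\|\leq\Lambda(x)\,|\nabla_\Neh J|(x)$.
\end{itemize}
In particular, if (c) applies at every $x\in\Neh$ with $\Lambda(x)\leq C(1+\|J'(x)\|)$, then
$\Neh$ is a natural constraint, and $|\nabla_\Neh J|(x_m)\to0$ implies $J'(x_m)\to0$.
\end{teo}

The new case is (ess). As far as we know, no earlier result allows degenerate or non-isolated
saddles on the fibres without a continuous selection. When $\dim Z<\infty$ the compactness
requirement is automatic, so that (ess) is a condition on the single fibre $y=0$. When
$\dim Z=1$ it is also necessary (Remark \ref{rem:sharp}). Case (sad) is close to \cite{Am}, and
is included to cover fibres with infinitely many directions of both signs.

Theorem \ref{teo:main} contains the theorem of Noris and Verzini. Even in their setting it
removes the bound on $J'$, and it relaxes (inv) to an inequality with a sharp constant
(Corollary \ref{coro:NV}). It also produces free Palais-Smale sequences on $\Neh$ with no
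uniform nondegeneracy and no projection onto $\Neh$ (Theorem \ref{teo:exist}).

In the second part of the paper we consider the system
\begin{equation}\label{eq:sys}
-\Delta u_i=\sum_{j=1}^k\beta_{ij}u_j^qu_i^{q-1},\qquad u_i\in H^1_0(\Omega),\quad u_i\geq0,\quad
u_i\not\equiv0,\qquad i=1,\dots,k.
\end{equation}
Here $\Omega\subset\R^N$, $N\geq2$, $1<q<N/(N-2)$, and $B=(\beta_{ij})$ is symmetric with
$\beta_{ii}=\mu_i>0$. If $q\geq2$, all components are strictly positive by the strong maximum
principle. For a single equation, domains made of $n$ chambers joined by thin channels were
studied by Dancer \cite{Da} and Byeon \cite{By}. For $q=2$, $N\leq3$ and couplings below a small
positive constant, \cite[Theorem 1.2]{NV} gives $(2^n-1)^k$ solutions, provided that both the
measure of the channels and a capacity-type constant are small. Critical systems on such domains
appear in \cite{PT}. For attractive cubic systems with a linear term, Byeon, Heo and Wang
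\cite{BHW} compute the Morse index of the synchronized solutions and construct domains carrying
a non-synchronized one.

We call $I\subset\{1,\dots,k\}$ \emph{admissible} if $I=\emptyset$, or if
$B_I=(\beta_{ij})_{i,j\in I}$ is invertible and there is $x^*\in\R^k$ with
\begin{equation}\label{eq:adm}
x^*_i>0,\ (Bx^*)_i=1\quad(i\in I),\qquad x^*_i=0,\ (Bx^*)_i<1\quad(i\notin I).
\end{equation}
Let $\nu_n(B)$ be the number of $n$-tuples of admissible sets whose union is $\{1,\dots,k\}$.

\begin{teo}\label{teo:appl}
Let $\Omega_1,\dots,\Omega_n$ be bounded Lipschitz domains with disjoint closures, and let
$\Omega_0$ be their union. There is $\bar\beta\geq0$, depending only on $\Omega_0$, $q$ and the
$\mu_i$, and positive if $q\geq2$, with the following property. For every $B$ there is
$\theta>0$ such that, in any bounded domain $\Omega\supset\Omega_0$ with
$|\Omega\setminus\Omega_0|<\theta$, system \eqref{eq:sys} has at least
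\begin{itemize}
\item[(i)] $(2^n-1)^k$ solutions, if $\beta_{ij}\leq\bar\beta$ for all $i\neq j$;
\item[(ii)] $\nu_n(B)$ solutions, if $q=2$ and $\beta_{ij}\geq0$ for all $i,j$;
\item[(iii)] $(2^n-1)^k$ solutions, if $q=2$ and $\beta_{ij}=\beta<\min_l\mu_l$ for all $i\neq j$.
\end{itemize}
\end{teo}

Only the measure of the channels has to be small. Part (i) includes $N\geq4$, where $q<2$ and
the energy is in general not $C^2$. Part (ii) puts no bound on the size of the couplings. The
threshold in (iii) is optimal unless all the $\mu_i$ coincide, because for
$\min_l\mu_l\leq\beta\leq\max_l\mu_l$ there is then no solution in any domain \cite{BW,Si}.

\medskip
\textbf{Notations.} For a compact set $K$ we write $K_r=\{z:\dist(z,K)\leq r\}$. Homology is
singular homology with coefficients in a fixed field, and $\supp\alpha$ is the support of a chain
$\alpha$. A functional $g$ satisfies the PS-condition on a set if every sequence in this set with
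$g'\to0$ has a convergent subsequence. The canonical basis of $\R^k$ is $e_1,\dots,e_k$.

\section{Generalized Nehari sets}

\subsection{Essential critical sets}

We begin with a criterion for (E2).

\begin{lemma}\label{lem:deg}
Let $\Psi\in C(U,\R^d)$ have no zeros in $U\cap\{f<c\}$. Let $\psi$ map a closed ball
$D\subset\R^d$ continuously into $U\cap\{f\leq c\}$, with $f\circ\psi<c$ on $\partial D$ and
$\deg(\Psi\circ\psi,D,0)=\pm1$. Then (E2) holds.
\end{lemma}
\begin{proof}
The map $\Psi$ sends the class of $\psi$ in $H_d(U,U\cap\{f<c\})$ to a generator of
$H_d(\R^d,\R^d\setminus\{0\})$.
\end{proof}

The class in (E2) can be represented arbitrarily close to $K$.

\begin{lemma}\label{lem:loc}
Let $K$ be essential for $f$ and let $K_r\subset U$. There is a chain $\alpha$ in
$K_{r/2}\cap\{f\leq c\}$, with $\supp\partial\alpha\subset\{f<c\}$, whose class in
$H_*(U,U\cap\{f<c\})$ is not zero.
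\end{lemma}
\begin{proof}
By (E2) there is such a chain in $U\cap\{f\leq c\}$. By (E1), $f'\neq0$ on the compact set
$\{z\in\supp\alpha:f(z)=c,\ \dist(z,K)\geq r/8\}$. Cover this set by finitely many open balls
$B_j$, with vectors $h_j$ such that $f'[h_j]<-1$ on the concentric balls of double radius, taken
inside $U$. Let $\chi_j\geq0$ be continuous and positive exactly on $B_j$, and put
$h=\sum_j\chi_jh_j$. For small $s\geq0$ and $z\in\supp\alpha$,
\[
f(z+sh(z))\leq f(z)-s\sum_j\chi_j(z).
\]
Pushing $\alpha$ in this way, we may assume that its points at level $c$ lie in $K_{r/4}$. After
barycentric subdivision every simplex lies in $\{f<c\}$ or in $K_{r/2}$. We discard those of the
first kind.
\end{proof}

Next comes the quantitative deformation lemma (compare \cite[Lemma 2.3]{Wi}), with a parameter.

\begin{lemma}\label{lem:def}
Let $P\subset Y$ and $K\subset Z$ be compact, let $g$ be $C^1$ near $P\times K_r$, let $a<b$, and
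put $S=(P\times K_r)\cap\{a\leq g\leq b\}$. Assume that $\inf_S\|\partial_zg\|>0$, and that
$\|\partial_zg\|\geq\sigma>4(b-a)/r$ at the points of $S$ with $z\notin K_{r/2}$. Then there is a
continuous map $\eta_s(y,z)\in K_r$, defined for $s\in[0,1]$ and
$(y,z)\in(P\times K_{r/2})\cap\{g\leq b\}$, such that
\[
\eta_0(y,z)=z,\qquad g(y,\eta_s(y,z))\leq g(y,z),\qquad g(y,\eta_1(y,z))\leq a.
\]
\end{lemma}
\begin{proof}
A partition of unity gives a locally Lipschitz field $w(y,z)\in Z$ near $S$ with $\|w\|\leq1$ and
$\partial_zg[w]\leq-\frac12\|\partial_zg\|$. Keeping $y$ fixed, follow $\dot z=w(y,z)$ up to the
first time $\tau(y,z)$ at which $g\leq a$. To reach distance $r$ from $K$ before that time, a
trajectory would spend a time at least $r/2$ in $K_r\setminus K_{r/2}$, and $g$ would drop by at
least $\sigma r/4>b-a$. This is impossible. Hence $\tau\leq2(g-a)^+/\inf_S\|\partial_zg\|$, and
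$\tau$ is continuous because $g$ decreases strictly across the level $a$. Let $\eta_s(y,z)$ be
the position at time $s\tau(y,z)$.
\end{proof}

The next two facts are needed only in Section \ref{sec:sys}. We call an essential set a
\emph{block} if $U$ can be chosen so that it contains no critical point below the level $c$.

\begin{lemma}\label{lem:sum}
If $K^1$ and $K^2$ are blocks for $f_1$ and $f_2$, then $K^1\times K^2$ is a block for
$f_1(z_1)+f_2(z_2)$.
\end{lemma}
\begin{proof}
Let $U_i$, $c_i$ be the neighbourhoods and levels, let $\alpha_i$ be chains given by (E2), and put
$c=c_1+c_2$. The critical points in $U_1\times U_2$ have level at least $c$, with equality exactly
on $K^1\times K^2$. The chain $\alpha_1\times\alpha_2$ lies in $\{f_1+f_2\leq c\}$, and its
boundary lies in $\{f_1+f_2<c\}$. By the K\"unneth formula it is not zero in the homology of
$U_1\times U_2$ relative to $\{f_1<c_1\}\cup\{f_2<c_2\}$. This set contains $\{f_1+f_2<c\}$, so
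(E2) follows.
\end{proof}

The following stability property is of a classical type; see \cite[Chapter I]{Ch}, and \cite{OU}
for continua of critical points.

\begin{prop}\label{prop:stab}
Let $K$ be essential for $f$, let $K_r\subset U$, and let $f$ satisfy the PS-condition on $K_r$.
There is $\rho>0$ such that every $C^1$ functional $g$ which satisfies the PS-condition and
$|g-f|+\|g'-f'\|\leq\rho$ on $K_r$ has a critical point in $K_r$.
\end{prop}
\begin{proof}
By (E1) and the PS-condition there is $\sigma>0$ such that $\|f'\|\geq2\sigma$ on
$(K_r\setminus K_{r/2})\cap\{|f-c|\leq2\sigma\}$. Take $\alpha$ from Lemma \ref{lem:loc}, and
$\kappa>0$ with $f\leq c-\kappa$ on $\supp\partial\alpha$. Choose
$0<\eps<\min\{\sigma,\sigma r/8\}$ and $0<\rho<\min\{\eps,\kappa/2\}$.

If $g$ has no critical point in $K_r$, Lemma \ref{lem:def} applies to it, without parameter and
with $a=c-\eps$, $b=c+\eps$. We obtain $f\circ\eta_s\leq f+2\rho<c$ on $\supp\partial\alpha$, and
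$f\circ\eta_1\leq c-\eps+\rho<c$ on $\supp\alpha$. So the class of $\alpha$ vanishes, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}

Deforming a linking disc is a known way to show that Nehari minimizers are critical
\cite{BWW}. Here we tilt a homology class out of its fibre, and then deform it along the fibres
only.

\begin{proof}[Proof of Theorem \ref{teo:main}]
(a) Fix $\gamma'$ with $\gamma<\gamma'<\min_K\|\partial_yE(0,\cdot)\|$. For each $z\in K$ there is
a vector of norm less than $1$ on which $\partial_yE(0,z)$ is less than $-\gamma'$. A partition of
unity combines finitely many of these vectors into a continuous map $h$, defined near $K$ and
with values in a finite dimensional subspace $Y_0\subset Y$, such that $\|h\|<1$ and
$\partial_yE(0,z)[h(z)]<-\gamma'$ on $K$. If $K$ is a point we take $h$ constant.

It suffices to consider small $r$. As $K$ is compact, we may assume that on
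$\{\|y\|\leq r\}\times K_r$ the local assumptions in (ess) or (sad) hold, together with
$\partial_yE(y,z)[h(z)]<-\gamma'$ and $\|\partial_yE\|\leq L$ for some $L>\gamma'$. Therefore
\begin{equation}\label{eq:tilt}
E(th(z),z)\leq f(z)-\gamma't,\qquad|E(y,z)-f(z)|\leq Lt\qquad(\|y\|\leq t\leq r,\ z\in K_r).
\end{equation}

Assume (ess), with $K_r\subset U$. By (E1) and the compactness assumption, there is
$\sigma\in(0,r)$ such that
\begin{equation}\label{eq:collar}
\|\partial_zE(y,z)\|\geq\sigma\quad\text{if}\quad\|y\|\leq\sigma,\quad|E(y,z)-c|\leq\sigma,\quad
z\in K_r\setminus K_{r/2}.
\end{equation}
Let $\alpha$ be the chain given by Lemma \ref{lem:loc} for $f$ or for $-f$, and let $\kappa>0$
satisfy $|f-c|\geq\kappa$ on $\supp\partial\alpha$. Fix $0<\eps<\min\{\sigma,\sigma r/4\}$. Let
$t\leq\sigma$ be so small that $Lt<\eps$ and $2Lt<\kappa$, and put $P=\{y\in Y_0:\|y\|\leq t\}$.

Suppose that the claim fails for this $t$. Then $\partial_zE$ has no zero in the closed set
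$(P\times K_r)\cap\{E\leq c-\gamma t\}$. Since $P$ is compact, (ess) shows that $\|\partial_zE\|$
is bounded away from zero there. In view of \eqref{eq:collar}, Lemma \ref{lem:def} is available
in both of the following cases.

\emph{Case 1: $K$ is essential for $f$.} Apply Lemma \ref{lem:def} with $g=E$, $a=c-\eps$ and
$b=c-\gamma t$. By \eqref{eq:tilt}, $E(th(z),z)\leq b$ for $z\in\supp\alpha$, so we can define
\[
\zeta_s(z)=\eta_s(th(z),z)\in K_r,\qquad z\in\supp\alpha.
\]
Here $\zeta_0$ is the inclusion. By \eqref{eq:tilt} again, $f(\zeta_s(z))\leq f(z)+Lt$, which is
less than $c$ on $\supp\partial\alpha$. Moreover $f(\zeta_1(z))\leq c-\eps+Lt<c$ on $\supp\alpha$.
Thus $\alpha$ is zero in $H_*(U,U\cap\{f<c\})$, a contradiction.

\emph{Case 2: $K$ is essential for $-f$.} Now $f\geq c$ on $\supp\alpha$, and $\alpha$ is not zero
in $H_*(U,U^>)$, where $U^>=U\cap\{f>c\}$. We have $E\geq c-Lt$ on $P\times\supp\alpha$. Lemma
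\ref{lem:def} with $g=-E$, $a=-c+\gamma t$ and $b=-c+Lt$ gives a deformation of this set with
\[
E(y,\eta_s(y,z))\geq E(y,z),\qquad E(y,\eta_1(y,z))\geq c-\gamma t.
\]
Define
\[
\Theta_s(y,z)=\bigl(y-th(\eta_s(y,z)),\,\eta_s(y,z)\bigr),\qquad
\Sigma=\bigl((Y_0\setminus\{0\})\times U\bigr)\cup\bigl(Y_0\times U^>\bigr).
\]
If $y\in\partial P$, the first component of $\Theta_s$ is not zero, because $\|h\|<1$. If
$z\in\supp\partial\alpha$, then $f(\eta_s(y,z))\geq f(z)-2Lt>c$. So $\Theta_s$ maps the boundary
of the product chain $P\times\alpha$ into $\Sigma$. The same is true of the maps
$(y,z)\mapsto(y-sth(z),z)$, $0\leq s\leq1$, which join the inclusion to $\Theta_0$.

By the K\"unneth formula, $P\times\alpha$ is not zero in $H_*(Y_0\times U,\Sigma)$. Hence
$\Theta_1(y,z)\notin\Sigma$ for some $(y,z)\in P\times\supp\alpha$. This means that
$z'=\eta_1(y,z)$ satisfies $y=th(z')$ and $f(z')\leq c$. By \eqref{eq:tilt},
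\[
c-\gamma t\leq E(y,z')\leq c-\gamma't,
\]
again a contradiction.

Now assume (sad). Choose $r'>0$ so that the product of the closed balls of radius $r'$ in $Z^\pm$
lies in $K_r$. On this product the continuous convex-concave function $E(th,\cdot)$ has a saddle
point $z=(z^+,z^-)$ \cite[Chapter VI, Proposition 2.1]{ET}. By \eqref{eq:tilt},
\[
f(z^+,0)-Lt\leq E(th,z^+,0)\leq E(th,z)\leq E(th,0,z^-)\leq f(0,z^-)-\gamma t.
\]
Also $f(z^+,0)\geq c\geq f(0,z^-)$, by convexity and concavity. It follows that
$E(th,z)\leq c-\gamma t$, and that $f(z^+,0)$ and $f(0,z^-)$ are within $Lt$ of $c$. For small $t$
this forces $\|z^\pm\|<r'$, and so $\partial_zE(th,z)=0$.

(b) The conclusion of (a) is incompatible with the assumption when $r$ and $t$ are small. Hence
$\partial_yE(0,z)=0$ for some $z\in K$, and $E'(0,z)=0$.

(c) Let $K=\{z_0\}$. Give $Y$ the equivalent norm $\|y\|=\dist(\partial_y\Phi(0,z_0)y,V_x)$, which
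identifies it isometrically with $X/V_x$. Since $J'(x)$ vanishes on $V_x$, we then have
$\|\partial_yE(0,z_0)\|=\|J'(x)\|$. Let $0<\gamma<\|J'(x)\|$. By (a) there are $t_m\to0^+$ and
$x_m=\Phi(y_m,z_m)\in\Neh$ with $x_m\to x$, $\|y_m\|\leq t_m$ and $J(x)-J(x_m)\geq\gamma t_m$.
Differentiability of $\Phi$ gives
\[
\dist(x_m-x,V_x)\leq t_m+o(\|x_m-x\|),
\]
whence $\|x_m-x\|\leq(\Lambda(x)+o(1))t_m$. Thus $\gamma\leq\Lambda(x)|\nabla_\Neh J|(x)$.

Finally, if $\Lambda(x)\leq C(1+\|J'(x)\|)$, then (c) gives $\|J'(x)\|\leq2C|\nabla_\Neh J|(x)$
whenever $|\nabla_\Neh J|(x)\leq1/(2C)$.
\end{proof}

\begin{rem}\label{rem:sharp}
Take $X=Y\times Z=\R^2$, $V_x=\{0\}\times\R$ and $J=E$.

1. Let $K$ be a point or a compact interval, isolated in the critical set of $f$. If $f'$ changes
sign across $K$, then (ess) holds. Otherwise $\pm f'\geq0$ near $K$, and for
$E=f(z)+y\pm y^2z$ we have locally $\Neh=\{0\}\times K$, with $\partial_yE=1$ there. So (b) holds
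for every extension $E$ of $f$ if and only if (ess) does.

2. For $E=y^2+yz-\dist(z,[-1,1])^2$, the minimizers on $\Neh$ form the segment
$\{0\}\times[-1,1]$, and only its midpoint is critical. So (b) cannot be asserted for all points
of $K$. In this example $\Neh$ contains no continuous graph over a neighbourhood of $y=0$.

3. For $E=y+yz-z^4/4$, (ess) holds at the origin, which is a constrained critical point on
$\Neh=\{y=z^3\}$ but not a free one. So $\Lambda(x)<\infty$ is needed in (c).
\end{rem}

We now recover and sharpen the result of \cite{NV}.

\begin{coro}\label{coro:NV}
Let $X$ and $\Vb=\Vb^+\times\Vb^-$ be Hilbert spaces, $J\in C^2(A,\R)$,
$T\in C^1(A,\mathcal L(\Vb,X))$ and $V_x=T_x\Vb$. Assume that $T$, $T'$ and $J''$ are bounded on
$\Neh$, and that there are $0\leq\delta'<\delta$ such that, for $x\in\Neh$,
\begin{align}
\pm J''(x)[T_xv,T_xv]&\geq\delta\|v\|^2&&(v\in\Vb^\pm),\label{eq:coe}\\
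\bigl|J'(x)\bigl[T'(x)[T_xv]\,w\bigr]\bigr|&\leq\delta'\|v\|\|w\|&&(v,w\in\Vb).\label{eq:inv}
\end{align}
Then $\Neh$ is a $C^1$-manifold and a natural constraint, and constrained Palais-Smale sequences
are free.
\end{coro}
\begin{proof}
The set $\Neh$ is the zero set of $G(x)=J'(x)\circ T_x\in\Vb^*$, and
\[
G'(x)[u][w]=J''(x)[u,T_xw]+J'(x)\bigl[T'(x)[u]\,w\bigr].
\]
For $x\in\Neh$ this gives $G'(x)[T_xv][v^+-v^-]\geq(\delta-\delta')\|v\|^2$. By the Lax-Milgram
theorem, $G'(x)T_x$ is an isomorphism. So $\Neh$ is a manifold, and $Y=\ker G'(x)$ is a complement
of $V_x$.

Let $\pi$ be a local parametrization of $\Neh$ over $Y$, with $\pi(0)=x$. Then
$\Phi(y,v)=\pi(y)+T_{\pi(y)}v$ is a diffeomorphism near the origin. We have $\partial_vE(y,0)=0$,
and by continuity $\partial_v^2E$ satisfies \eqref{eq:coe} near the origin with $\delta/2$ in place
of $\delta$. Hence $\partial_vE(y,v)[v^+-v^-]\geq\frac\delta2\|v\|^2$. So the conditions
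$\partial_vE(y,v)=0$ and $\Phi(y,v)\in\Neh$ are both locally equivalent to $v=0$. Thus $\Phi$ is a
fibred chart, and (sad) holds.

For $u\in\ker G'(x)$ and $v\in\Vb$ we have $(\delta-\delta')\|v\|\leq\|G'(x)\|\,\|u-T_xv\|$, and
therefore
\[
\Lambda(x)\leq1+\frac{\|T_x\|\,\|G'(x)\|}{\delta-\delta'}\leq C(1+\|J'(x)\|).
\]
The last part of Theorem \ref{teo:main} applies.
\end{proof}

In \cite{NV}, $T_x$ is the sum of the inverse trivializations of $V_x^\pm$, and (inv) gives
\eqref{eq:inv} with $\delta'=0$. The condition $\delta'<\delta$ is sharp. Indeed, for $J=y-z^2/2$
and $T_{(y,z)}v=v\,(z+y^2+z^2,1)$, $v\in\Vb^-=\R$, we have $\Neh=\{0\}$, $\delta'=\delta=1$ and
$J'(0)\neq0$.

We end the section with the existence result used in the application. It is stated directly in
fibred coordinates.

\begin{teo}\label{teo:exist}
Let $M$ be a closed $C^1$-submanifold of a Banach space, $O\subset M\times Z$ an open set,
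$E\in C^1(O,\R)$ and $\Neh=\{\partial_zE=0\}$. Put $\phi(y)=\inf\{E(y,z):(y,z)\in\Neh\}$, and assume
that $-\infty<c:=\inf_M\phi<b<\infty$. Suppose that
\begin{itemize}
\item[(i)] every sequence in $\Neh\cap\{E\leq b\}$ whose projection on $M$ converges has a
subsequence converging in $O$;
\item[(ii)] whenever $\phi(y)<b$, some compact set of critical points of $E(y,\cdot)$ at level
$\phi(y)$ satisfies (ess) or (sad) in local coordinates.
\end{itemize}
Then there is a sequence in $\Neh$ along which $E\to c$ and $\|E'\|\to0$.
\end{teo}
\begin{proof}
By (i), $\min\{\phi,b\}$ is lower semicontinuous on the complete metric space $M$. Ekeland's
variational principle gives $y_m\in M$ with $\phi(y_m)\to c$ and
\[
\phi(y)\geq\phi(y_m)-\tfrac1m\|y-y_m\|\qquad(y\in M).
\]
Parametrize $M$ near $y_m$ over its tangent space, by a map whose derivative at the origin is the
identity. Let $K$ be the set given by (ii). If $\min_K\|\partial_yE(y_m,\cdot)\|>\gamma>1/m$,
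Theorem \ref{teo:main}(a) yields, for small $t$, points $y$ with $\|y-y_m\|\leq t+o(t)$ and
$\phi(y)\leq\phi(y_m)-\gamma t$. This contradicts the choice of $y_m$. Hence
$\|E'(y_m,z_m)\|\leq1/m$ for some $z_m\in K$.
\end{proof}

\section{Superlinear Schr\"odinger systems}\label{sec:sys}

For a bounded open set $\omega\subset\R^N$, let $X(\omega)=H^1_0(\omega,\R^k)$ with
$\|u\|^2=\int_\omega|\nabla u|^2$, and let
\[
J_\omega(u)=\frac12\|u\|^2-\int_\omega F(u),\qquad
F(u)=\frac1{2q}\sum_{i,j}\beta_{ij}(u_i^+u_j^+)^q.
\]
This functional is $C^1$. Its gradient is a compact perturbation of the identity, so the
PS-condition holds on bounded sets. Testing with the negative parts shows that its critical points
are nonnegative, and so they solve the equations in \eqref{eq:sys}. We say that $u$ has
\emph{type} $I$ if $u_i\not\equiv0$ exactly for $i\in I$. We write
\[
m_{ij}(u)=\beta_{ij}\int_\omega(u_i^+u_j^+)^q,\qquad\text{so that}\qquad
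J_\omega'(u)[u_ie_i]=\|u_i\|^2-\sum_jm_{ij}(u).
\]

\subsection{Ground states and synchronized states}

In this subsection $\omega$ is one of the chambers, $J=J_\omega$, and $C_S$ is the best constant in
$\|v\|_{L^{2q}}\leq C_S\|v\|$ on $H^1_0(\omega)$. We construct blocks whose elements have a
prescribed type $I$. For $I=\emptyset$ the set $\{0\}$ is such a block, since $0$ is an isolated
critical point and a local minimum.

The first blocks consist of least energy solutions. Their existence is known, see
\cite{CS,So}, and the diagonal dominance used below comes from \cite{So}. What we need is that
they form a block in the whole space $X(\omega)$.

\begin{prop}\label{prop:ground}
There is $\bar\beta\geq0$, depending only on $\omega$, $q$ and the $\mu_i$, and positive if
$q\geq2$, such that the following holds. If $\beta_{ij}\leq\bar\beta$ for $i\neq j$, then for every
$I\neq\emptyset$ the functional $J$ has a block whose elements have type $I$.
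\end{prop}
\begin{proof}
Let $X_I=\{u\in X(\omega):u_i=0\text{ for }i\notin I\}$ and
\[
\Neh_I=\{u\text{ of type }I:\ J'(u)[u_ie_i]=0\text{ for }i\in I\},\qquad c=\inf_{\Neh_I}J.
\]
On $\Neh_I$ we have $J(u)=\frac{q-1}{2q}\|u\|^2$. Fix nonzero functions $\phi_i\geq0$ with disjoint
supports and $\|\phi_i\|^2=\mu_i\int\phi_i^{2q}$, and fix $R>0$ with $R^2>\sum_i\|\phi_i\|^2$. Then
$0\leq c<b:=\frac{q-1}{2q}R^2$. Set $\bar\beta=\frac14C_S^{-2q}(2R)^{2-2q}$ if $q\geq2$, and
$\bar\beta=0$ if $q<2$. The H\"older and Sobolev inequalities give
\begin{equation}\label{eq:small}
\sum_{j\neq i}m_{ij}(u)^+\leq\tfrac14\|u_i\|^2\qquad\text{if }\|u\|\leq2R,
\end{equation}
and the left side vanishes if $q<2$. Choose $r_0\in(0,R)$ such that
$m_{ii}(u)\leq\frac12\|u_i\|^2$ whenever $\|u_i\|\leq r_0$. Then
\begin{equation}\label{eq:gap}
\|u\|\leq2R,\quad J'(u)[u_ie_i]=0\qquad\Longrightarrow\qquad u_i=0\quad\text{or}\quad\|u_i\|>r_0.
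\end{equation}

\emph{Step 1: the fibres.} Let $u\in\Neh_I$ with $\|u\|\leq R$, and put
$\varphi_u(t)=J(\sum_{i\in I}t_iu_ie_i)$ for $t\in(0,\infty)^I$. This function is smooth, and its
Hessian at the critical point $\mathbf 1=(1,\dots,1)$ is
$(2-q)\|u_i\|^2\delta_{ij}-q\,m_{ij}(u)$. Since $\sum_jm_{ij}=\|u_i\|^2$, for $\lambda\in\R^I$ we have
\[
\sum_{i,j}m_{ij}\lambda_i\lambda_j
=\sum_i\|u_i\|^2\lambda_i^2-\frac12\sum_{i\neq j}m_{ij}(\lambda_i-\lambda_j)^2
\geq\sum_i\Bigl(\|u_i\|^2-2\sum_{j\neq i}m_{ij}^+\Bigr)\lambda_i^2.
\]
By \eqref{eq:small}, the Hessian form is at most $(2-\frac32q)\sum_i\|u_i\|^2\lambda_i^2$ if $q\geq2$,
and at most $(2-2q)\sum_i\|u_i\|^2\lambda_i^2$ if $q<2$. So $\mathbf 1$ is a nondegenerate local
maximum, and $\{\mathbf 1\}$ is essential for $-\varphi_u$.

\emph{Step 2: the minimizers.} Let $M\subset X_I$ be the product of the unit spheres of the
components, and let $E(v,t)=J(\sum_{i\in I}t_iv_ie_i)$ on $M\times(0,\infty)^I$. The set
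$\{\partial_tE=0\}$ corresponds to $\Neh_I$, and on its part where $E\leq b$ we have
$r_0\leq t_i\leq R$ by \eqref{eq:gap}. With Step 1, this verifies the assumptions of Theorem
\ref{teo:exist}.

We obtain a minimizing sequence in $\Neh_I$ along which $J'|_{X_I}\to0$, because $t_i\geq r_0$. At
points of $X_I$ the derivative $J'$ vanishes on $X_I^\perp$, so $J'\to0$ as well. By the
PS-condition and \eqref{eq:gap}, the set $K$ of minimizers of $J$ on $\Neh_I$ is not empty. By
Theorem \ref{teo:main}(b), applied in $X_I$ to each point of $K$, it consists of critical points.
By the PS-condition and \eqref{eq:gap} again, it is compact.

\emph{Step 3: $K$ is a block.} Let $U=\{u:\dist(u,K)<r_0\}$. On $U$ we have $\|u\|<2R$,
$u_i\neq0$ for $i\in I$, and $\|u_i\|<r_0$ for $i\notin I$. By \eqref{eq:gap}, every critical point
in $U$ belongs to $\Neh_I$. So its level is at least $c$, with equality exactly on $K$.

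Let $u^I$ be the projection of $u\in U$ on $X_I$. By \eqref{eq:small} and the choice of $r_0$,
\[
J(u)-J(u^I)\geq\sum_{i\notin I}\Bigl(\frac12\|u_i\|^2-\frac1q\sum_{j\neq i}m_{ij}^+
-\frac1{2q}m_{ii}\Bigr)\geq0.
\]
Define $\Psi(u)=(J'(u^I)[u_ie_i])_{i\in I}$. If $\Psi(u)=0$, then $u^I\in\Neh_I$, and so
$J(u)\geq c$. Fix $u\in K$ and let $\psi(t)=\sum_{i\in I}t_iu_ie_i$ on a small ball centred at
$\mathbf 1$. By Step 1, $J\circ\psi<c$ away from the centre, and
$\Psi\circ\psi=(t_i\partial_i\varphi_u)_{i\in I}$ has an invertible derivative at the centre, where
it vanishes. Lemma \ref{lem:deg} gives (E2).
\end{proof}

For attractive couplings we use synchronized solutions. Under a nondegeneracy assumption on the
scalar ground state, their local minimality on a Nehari manifold is shown in \cite{BHW}. The next
argument needs no such assumption.

\begin{prop}\label{prop:sync}
Let $q=2$ and $\beta_{ij}\geq0$ for all $i,j$. For every admissible $I\neq\emptyset$, the functional
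$J$ has a block whose elements have type $I$.
\end{prop}
\begin{proof}
Put $x_i(u)=C_S^4\|u_i\|^2$ and $Q(x)=\frac12\sum_ix_i-\frac14x\cdot Bx$. Since $\beta_{ij}\geq0$,
\begin{equation}\label{eq:comp}
C_S^4m_{ij}(u)\leq\beta_{ij}x_i(u)x_j(u),\qquad C_S^4J(u)\geq Q(x(u)).
\end{equation}
Let $w\geq0$ be an extremal for $C_S$, normalized by $-\Delta w=w^3$, so that
$\|w\|^2=\int w^4=C_S^{-4}$. For $x\in[0,\infty)^k$ let $u^x=(\sqrt{x_i}\,w)_i$. Then $x(u^x)=x$, and
equality holds in \eqref{eq:comp} for $u=u^x$. With $x^*$ as in \eqref{eq:adm} and $s>0$ small, define
\[
K=\{u:J'(u)=0,\ x(u)=x^*\},\qquad U=\{u:|x(u)-x^*|<s\}.
\]
The set $K$ contains $u^{x^*}$, is compact by the PS-condition, and its elements have type $I$. At
any critical point $C_S^4J(u)=\frac14\sum_ix_i(u)$. So $K$ lies at the level $c$ given by
$C_S^4c=\frac14\sum_ix_i^*=Q(x^*)$.

Let $u\in U$ be critical and $x=x(u)$. From $J'(u)[u_ie_i]=0$ and \eqref{eq:comp} we get
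$x_i\leq x_i(Bx)_i$ for all $i$. For small $s$, this and \eqref{eq:adm} give $x_i=0$ for $i\notin I$
and $(Bx)_i\geq1$ for $i\in I$. By the symmetry of $B$,
\[
\sum_ix_i=x\cdot Bx^*=x^*\cdot Bx\geq\sum_ix_i^*.
\]
Equality forces $(Bx)_i=1$ for all $i\in I$, and then $x=x^*$ because $B_I$ is invertible. So the
critical points in $U$ have level at least $c$, with equality exactly on $K$.

To prove (E2), split $\R^I=H^+\oplus H^-$ according to the sign of the eigenvalues of $B_I$. Let
$\Pi$ be the orthogonal projection of $\R^k$ on $H^+$, and let $\Psi(u)=\Pi(x(u)-x^*)$. We have
\[
Q(x^*+d)-Q(x^*)=\frac12\sum_{i\notin I}\bigl(1-(Bx^*)_i\bigr)d_i-\frac14d\cdot Bd.
\]
Suppose that $u\in U$ and $\Psi(u)=0$, and take $d=x(u)-x^*$. Then $d_i\geq0$ for $i\notin I$, and
$(d_i)_{i\in I}\in H^-$. Hence $d\cdot Bd\leq Cs\sum_{i\notin I}d_i$, with $C$ depending only on $B$.
For small $s$ the linear term prevails, and \eqref{eq:comp} gives $J(u)\geq c$.

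Finally, for $d\in H^+$ with $|d|\leq s/2$, let $\psi(d)=u^{x^*+d}$. Then $\Psi(\psi(d))=d$, and
$C_S^4J(\psi(d))=Q(x^*)-\frac14d\cdot Bd$, so that $J(\psi(d))<c$ for $d\neq0$. Lemma \ref{lem:deg}
applies.
\end{proof}

\subsection{Multi-bump solutions}

Let $\Omega\supset\Omega_0$ be a bounded domain, and let $W$ be the orthogonal complement of
$H^1_0(\Omega_0)$ in $H^1_0(\Omega)$. Thus
$X(\Omega)=X(\Omega_1)\oplus\dots\oplus X(\Omega_n)\oplus W^k$. The influence of the channels is
measured by
\[
\vartheta(\Omega)=\sup\{\|w\|_{L^{2q}}:\ w\in W,\ \|w\|\leq1\}.
\]

\begin{lemma}\label{lem:neck}
$\vartheta(\Omega)\to0$ as $|\Omega\setminus\Omega_0|\to0$.
\end{lemma}
\begin{proof}
Take domains $\Omega^m$ with $|\Omega^m\setminus\Omega_0|\to0$, and functions $w_m$ in the
corresponding spaces $W$ with $\|w_m\|\leq1$, extended by zero. Since $|\Omega^m|$ is bounded, the
Sobolev inequality bounds $w_m$ in $H^1(\R^N)$ and in $L^p(\R^N)$ for some $p>2q$. By H\"older's
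inequality, $w_m\to0$ in $L^{2q}(\R^N\setminus\Omega_0)$.

Any weak limit of $w_m$ therefore vanishes outside $\Omega_0$. It belongs to $H^1_0(\Omega_0)$,
because $\Omega_0$ is Lipschitz. It is also orthogonal to this space, so it is zero. By Rellich's
theorem, $w_m\to0$ in $L^{2q}(\Omega_0)$ as well.
\end{proof}

\begin{teo}\label{teo:glue}
Let $K^l$ be a block for $J_{\Omega_l}$, $l=1,\dots,n$, and let $r>0$. If
$|\Omega\setminus\Omega_0|$ is small enough, $J_\Omega$ has a critical point $u+w$, with
$u\in X(\Omega_0)$ and $w\in W^k$, such that $\dist(u,K^1\times\dots\times K^n)\leq r$ and
$\|w\|\leq r$.
\end{teo}
\begin{proof}
We work in the fixed space $X(\Omega_0)\times\ell^2$. By Lemma \ref{lem:sum}, the set
$K=K^1\times\dots\times K^n\times\{0\}$ is a block for
\[
f(u,\xi)=J_{\Omega_0}(u)+\tfrac12\|\xi\|^2,
\]
which does not depend on $\Omega$. We may assume that $K_r$ lies in the corresponding neighbourhood
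$U$. Choose a linear isometry $\xi\mapsto(w,\xi')$ of $\ell^2$ onto $W^k\times\ell^2$, and put
\[
g(u,\xi)=J_\Omega(u+w)+\tfrac12\|\xi'\|^2=f(u,\xi)-\int_\Omega\bigl(F(u+w)-F(u)\bigr).
\]
Both $f$ and $g$ satisfy the PS-condition on bounded sets. The map $\nabla F$ is homogeneous of
degree $2q-1$ and locally H\"older continuous with exponent $\nu=\min\{1,q-1\}$. Hence
\[
|\nabla F(a)|\leq C|a|^{2q-1},\qquad
|\nabla F(a+a')-\nabla F(a)|\leq C|a'|^\nu(|a|+|a'|)^{2q-1-\nu}.
\]
Since $\|w\|_{L^{2q}}\leq C\vartheta(\Omega)\|\xi\|$, H\"older's inequality gives
\[
|g-f|+\|g'-f'\|\leq C\vartheta(\Omega)^\nu\qquad\text{on }K_r
\]
when $\vartheta(\Omega)\leq1$, with $C$ independent of $\Omega$. By Lemma \ref{lem:neck} and
Proposition \ref{prop:stab}, $g$ has a critical point in $K_r$. At this point $u+w$ is critical for
$J_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:appl}]
Let $\bar\beta$ be the least of the constants of Proposition \ref{prop:ground} for the $n$ chambers.
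In case (i), every chamber has a block of each type $I$. In case (ii), by Proposition
\ref{prop:sync}, every chamber has a block of each admissible type.

Consider the $n$-tuples $(I_1,\dots,I_n)$ of available types whose union is $\{1,\dots,k\}$. The
corresponding products of blocks are finitely many disjoint compact subsets of $X(\Omega_0)$, and
no element of them has a zero component. For small $r$, Theorem \ref{teo:glue} therefore gives a
different solution of \eqref{eq:sys} for each $n$-tuple. In case (ii) there are $\nu_n(B)$ such
$n$-tuples. In case (i) there are $(2^n-1)^k$, since for each $i$ one chooses the nonempty set
$\{l:i\in I_l\}$.

In case (iii), if $\beta\leq0$ we apply (i). If $0<\beta<\min_l\mu_l$, we check that every
$I\neq\emptyset$ is admissible. The matrix $B_I$ is the sum of
$\operatorname{diag}(\mu_i-\beta)$ and a positive semidefinite matrix, so it is invertible. Put
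$s_I=\sum_{j\in I}(\mu_j-\beta)^{-1}$ and
\[
x_i^*=\frac1{(\mu_i-\beta)(1+\beta s_I)}\quad(i\in I),\qquad x_i^*=0\quad(i\notin I).
\]
Then $(Bx^*)_i=1$ for $i\in I$, and $(Bx^*)_i=\beta s_I/(1+\beta s_I)<1$ for $i\notin I$. Hence
$\nu_n(B)=(2^n-1)^k$, and (ii) applies.
\end{proof}

\begin{rem}
We recall from \cite{BW,Si} why the threshold in (iii) cannot be raised. Testing the $i$-th equation
with $u_j$ and the $j$-th with $u_i$ gives
\[
\int_\Omega u_iu_j\bigl((\mu_i-\beta)u_i^2+(\beta-\mu_j)u_j^2\bigr)=0.
\]
This is impossible for positive functions if $\mu_i\leq\beta\leq\mu_j$ and $\mu_i\neq\mu_j$.
\end{rem}

\end{document}
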